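\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}[2]{\mathcal{S}(#1,#2)}

\title{Twisted Ridges and Kalai's Conjecture on Reconstruction of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai conjectured that every simplicial sphere is determined by its facet-ridge graph. The theorems of Blind--Mani, Ceballos--Doolittle and Yang confirm this when both spheres being compared are shellable. We give a homological criterion, valid in every dimension, that involves only one of the two complexes and makes no use of shellability. A sphere satisfying it shares its facet-ridge graph with no other triangulated manifold. We also prove reconstruction theorems for manifolds of arbitrary topology. In particular, a triangulated closed $3$-manifold is determined by its facet-ridge graph unless some triangle has all three edges of degree at least six. Finally, we prove the conjecture of Ceballos and Doolittle that spherical subword complexes of infinite type are strongly vertex decomposable. Kalai's conjecture itself remains open.
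\end{abstract}

\maketitle

\section{Introduction}

The facet-ridge graph of a simplicial complex records which facets are adjacent, but not how they are glued. For polytopes, no information is lost.

\begin{theorem}[Blind and Mani~\cite{BM}]
Every isomorphism between the facet-ridge graphs of two simplicial polytopes is induced by a unique simplicial isomorphism.
\end{theorem}

Kalai~\cite{Kalai} found a constructive proof. Blind and Mani asked whether convexity is needed, and Kalai conjectured that it is not.

\begin{conjecture}[\cite{BM,KalaiBlog}]\label{conj:kalai}
Every isomorphism between the facet-ridge graphs of two simplicial spheres is induced by a unique simplicial isomorphism.
\end{conjecture}

Ceballos and Doolittle~\cite{CD} proved this for pairs of strongly shellable spheres, and deduced it for spherical subword complexes of finite type. Yang~\cite{Yang} proved it for all pairs of shellable spheres. These arguments require a shelling of \emph{both} complexes. They say nothing about non-shellable spheres, and they do not prevent a polytope from sharing its graph with a non-shellable sphere or with another manifold; see \cite[Questions 7.3 and 7.6]{CD}.

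For other manifolds less is known. The analogue of Conjecture~\ref{conj:kalai} fails for the torus and the projective plane~\cite[Section 6]{CD}. In dimension at least three, Ceballos and Doolittle knew of no counterexample, but expected that one exists.

Our approach is to compare the two gluings one ridge at a time. We call a face of codimension two a \emph{hinge}, and say that it is \emph{long} if it lies in at least six facets. In Section~\ref{sec:spheres} we single out the \emph{critical} hinges by a local condition. For example, a long hinge is critical exactly when it lies in a ridge with two other long hinges.

\begin{theorem}[c.f. Theorem~\ref{thm:sphere}]\label{thm:A}
Let $A$ be a simplicial sphere of dimension $d\ge 3$ whose critical hinges support no non-zero cycle modulo $2$. Let $B$ be any triangulated closed manifold. Then every isomorphism $FR(A)\to FR(B)$ of facet-ridge graphs is induced by a unique simplicial isomorphism.
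\end{theorem}

The hypothesis concerns $A$ alone and can be checked by linear algebra. It holds for some non-shellable spheres and for some spheres that are not PL (Example~\ref{ex:bary}).

A second argument applies to manifolds of any topology. It uses only that links of codimension three are $2$-spheres, so it has no counterpart for surfaces.

\begin{theorem}[c.f. Corollary~\ref{cor:three} and Theorem~\ref{thm:balanced}]\label{thm:B}
Let $A$ be a triangulated closed connected manifold of dimension $d\geq 3$. Suppose that one of the following holds:
\begin{enumerate}
\item $d=3$ and no triangle of $A$ has three long edges;
\item $A$ is balanced, and for each color $i$ there are at most two colors $j$ such that some long hinge misses $i$ and $j$.
\end{enumerate}
Then $A$ is determined by its facet-ridge graph among all triangulated closed manifolds.
\end{theorem}

Thus every triangulated closed manifold of dimension at least three has a subdivision that is determined by its graph among all manifolds.

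These results do not settle Conjecture~\ref{conj:kalai}, and they do not contain Yang's theorem. They show that both spheres in a counterexample must contain a cycle of critical hinges.

Some of our tools have predecessors. Transporting vertex labels along the facet-ridge graph is the basis of Joswig's projectivities~\cite{Joswig}. That short induced cycles are faces is known for simple polytopes, see~\cite{PPS}. The homology of a set of facets resembling a vertex star appears in~\cite{BM} and in the work of Haase and Ziegler~\cite{HZ} on Perles' conjecture. In dimension two, Theorem~\ref{thm:A} holds with no hypothesis on hinges and is a classical fact about planar graphs, see~\cite[Chapter 5]{MT}.

Section~\ref{sec:prelim} introduces twisted ridges. Sections~\ref{sec:spheres} and~\ref{sec:manifolds} prove Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:subword}, which is independent of the rest, proves \cite[Conjectures 4.13 and 4.14]{CD} on subword complexes of infinite type. Section~\ref{sec:further} lists the questions that remain.

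\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}

All complexes are finite and all homology has coefficients in $\Z/2$.

A pure $d$-dimensional complex $A$, with $d\ge2$, is a \emph{normal pseudomanifold} if every ridge lies in exactly two facets and every face of codimension at least two, including the empty face, has a connected link. Its \emph{facet-ridge graph} $FR(A)$ has a node for each facet and an edge for each ridge, so it is $(d+1)$-regular. For a facet $F$ and a vertex $v\in F$, we write $F^v$ for the other facet containing $F\setminus v$.

We use two standard facts about normal pseudomanifolds. The facets containing a given face induce a connected subgraph of $FR(A)$. The link of a hinge is a cycle, whose length is the \emph{degree} of the hinge.

A connected pure complex is a \emph{homology manifold} if the link of each non-empty face has the homology of a sphere of the appropriate dimension. Every triangulation of a closed connected manifold is a homology manifold, and every homology manifold is a normal pseudomanifold. In a homology manifold of dimension $d\geq 3$, the link of a face with $d-2$ vertices is a $2$-sphere.

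\begin{lemma}\label{lem:conn}
Let $y$ be a vertex of a normal pseudomanifold $B$. The facets not containing $y$ induce a connected subgraph of $FR(B)$.
\end{lemma}

\begin{proof}
Let $H$ and $K$ be adjacent facets containing $y$, and let $\rho=(H\cap K)\setminus y$. The link of $\rho$ is a cycle, and $H$ and $K$ correspond to its two edges at $y$. The remaining edges give a path from $H^y$ to $K^y$ through facets not containing $y$.

The facets containing $y$ induce a connected subgraph, so all facets of the form $H^y$ lie in one component of the subgraph in the statement. From any facet not containing $y$, follow a path in $FR(B)$ until it first reaches a facet $H\ni y$. The preceding facet is $H^y$.
\end{proof}

\subsection{Twisted ridges}

From now on, $A$ and $B$ are normal pseudomanifolds and $f\colon FR(A)\to FR(B)$ is a graph isomorphism. By regularity of the graph, $A$ and $B$ have the same dimension $d$.

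For each facet $F$ of $A$ there is a unique bijection
\[
\lambda_F\colon F\to f(F)\qquad\text{such that}\qquad f(F^v)=f(F)^{\lambda_F(v)}\quad\text{for all } v\in F.
\]
We call $\lambda_F(v)$ the \emph{label} of $v$ in $F$.

If $R=F\cap F'$ is a ridge, then $\lambda_F$ and $\lambda_{F'}$ both map $R$ onto $f(F)\cap f(F')$. The permutation $\lambda_{F'}^{-1}\lambda_F$ of $R$ is the \emph{twist} of $R$. It is defined up to inversion. The ridge is \emph{twisted} if its twist is not the identity.

\begin{lemma}\label{lem:untwisted}
If no ridge is twisted, then $f$ is induced by a unique simplicial isomorphism.
\end{lemma}

\begin{proof}
Any two facets containing a vertex $v$ are connected through ridges containing $v$. Hence $g(v)=\lambda_F(v)$ does not depend on the choice of $F\ni v$, and $g$ maps each facet $F$ onto $f(F)$. The same construction for $f^{-1}$ gives an inverse of $g$.

Any simplicial isomorphism inducing $f$ sends the vertex of $F\setminus F^v$ to the vertex of $f(F)\setminus f(F^v)$, so it equals $g$.
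\end{proof}

A hinge $\rho$ of $A$ is \emph{preserved} if the set $\lambda_F(\rho)$ is the same for all facets $F\supset\rho$.

\begin{lemma}\label{lem:preserved}
A hinge $\rho$ is preserved if and only if the twist of every ridge $\rho\cup u$ fixes $u$. In particular, if the twist of a ridge $R$ moves $u$, then $R\setminus u$ is not preserved.
\end{lemma}

\begin{proof}
Let $\rho\cup u=F\cap F'$. Since $\lambda_F(\rho\cup u)=\lambda_{F'}(\rho\cup u)$, we have $\lambda_F(\rho)=\lambda_{F'}(\rho)$ exactly when $\lambda_F(u)=\lambda_{F'}(u)$.
\end{proof}

\begin{lemma}\label{lem:short}
Every hinge of degree at most four is preserved. If $B$ is a homology manifold and $d\ge3$, then so is every hinge of degree five.
\end{lemma}

\begin{proof}
Let $F_i$, for $i\in\Z/k$ with $k\le5$, be the facets around a hinge $\rho$. Put $H_i=f(F_i)$ and $K=\bigcap_i H_i$. Call a vertex of $\bigcup_iH_i\setminus K$ \emph{moving}. The indices $i$ with $y\in H_i$, for a moving vertex $y$, form cyclic intervals which we call \emph{runs}.

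A run cannot consist of a single index $i$, for then $H_{i-1}$, $H_i$ and $H_{i+1}$ would all contain the ridge $H_i\setminus y$.

If $k\geq4$, a gap between runs cannot consist of a single index $i$ either. Otherwise $H_{i-1}$ and $H_{i+1}$ would both lie in $H_i\cup y$, and so would be adjacent. But $F_{i-1}\cap F_{i+1}=\rho$.

It follows that every moving vertex has exactly one run. Its length is $2$ if $k\le4$, and is $2$ or $3$ if $k=5$. Exactly one run starts at each index, so there are $k$ runs. Their total length is $km$, where $m=d+1-|K|$. Hence either $m=2$, or $k=5$ and all runs have length $3$.

In the second case $|K|=d-2$, and $H_i=K\cup\{w_i,w_{i+1},w_{i+2}\}$ for five distinct vertices $w_i$. Then the link of $K$ contains a M\"obius band. This is impossible if that link is a $2$-sphere.

So $m=2$. The labels of the two vertices of $F_i\setminus\rho$ are missing from $H_{i-1}$ and $H_{i+1}$ respectively. Therefore $\lambda_{F_i}(\rho)=K$ for all $i$.
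\end{proof}

For a ridge $R$ of $A$, define
\[
L(R)=\{u\in R : R\setminus u\text{ is long}\}.
\]
Lemmas~\ref{lem:preserved} and~\ref{lem:short} give the following.

\begin{corollary}\label{cor:support}
If $B$ is a homology manifold and $d\ge 3$, then the twist of each ridge $R$ fixes every vertex outside $L(R)$.
\end{corollary}

\section{Sphere Reconstruction}\label{sec:spheres}

\subsection{Critical hinges}

To a hinge $\rho$ of $A$ we associate a graph $\Gamma(\rho)$ with vertex set $\rho\cup\{*\}$. For each ridge $R=\rho\cup u$, join every two elements of $L(R)$ by an edge, writing $*$ in place of $u$. We call $\rho$ \emph{critical} if $\Gamma(\rho)$ is not bipartite. This notion depends only on $A$.

If $\rho$ is long, then $u\in L(\rho\cup u)$ for every ridge $\rho\cup u$. So $\Gamma(\rho)$ contains a triangle if some such ridge contains three long hinges, and otherwise all its edges meet $*$. This is the description given in the introduction.

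If $\rho$ is not long, then $*$ is isolated. In particular, for $d=3$ the critical hinges are exactly the edges of the triangles with three long edges.

\subsection{Walls}

Fix a vertex $y$ of $B$. The \emph{wall} of $y$ is the set $Z_y$ of ridges $F\cap F'$ of $A$ such that
\[
y\in f(F)\cap f(F')\qquad\text{and}\qquad \lambda_F^{-1}(y)\neq\lambda_{F'}^{-1}(y).
\]
In words, the label $y$ jumps from one vertex of $A$ to another across these ridges. Every twisted ridge belongs to some wall. We regard $Z_y$ as a $(d-1)$-chain of $A$.

\begin{lemma}\label{lem:notboundary}
A non-empty wall is not a boundary in $A$.
\end{lemma}

\begin{proof}
Suppose that $Z_y=\partial U$ for a set $U$ of facets. Then $Z_y$ is the set of edges of $FR(A)$ between $U$ and its complement.

Transport $Z_y$ to $FR(B)$ by $f$. Each of its edges joins two facets that contain $y$. So deleting these edges does not affect the connected subgraph of Lemma~\ref{lem:conn}. Nor does it remove the edge from a facet $H\ni y$ to $H^y$. Thus the graph stays connected. Hence $U$ or its complement is empty, and $Z_y=\emptyset$.
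\end{proof}

\begin{lemma}\label{lem:boundary}
Let $B$ be a homology manifold and $d\ge3$. Every hinge in $\partial Z_y$ is critical.
\end{lemma}

\begin{proof}
Let $\rho$ be a hinge. For a facet $F\supset\rho$, let $p(F)$ be the vertex of $\rho$ with label $y$ in $F$. If there is none, let $p(F)=*$.

Consider a ridge $R=\rho\cup u=F\cap F'$. If $y\notin\lambda_F(R)$, then $R\notin Z_y$ and $p(F)=p(F')=*$. Otherwise, $p(F)$ and $p(F')$ are the two vertices $\lambda_F^{-1}(y)$ and $\lambda_{F'}^{-1}(y)$ of $R$, with $*$ written for $u$. They differ exactly when $R\in Z_y$. In that case the twist of $R$ moves both of them, so they are adjacent in $\Gamma(\rho)$ by Corollary~\ref{cor:support}.

Going once around $\rho$, the values of $p$ therefore trace a closed walk in $\Gamma(\rho)$. Its length is the number of ridges of $Z_y$ containing $\rho$. If $\rho\in\partial Z_y$, this length is odd, and $\Gamma(\rho)$ is not bipartite.
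\end{proof}

\subsection{The reconstruction theorem}

We can now prove Theorem~\ref{thm:A}. Only one homology group of the sphere is needed.

\begin{theorem}\label{thm:sphere}
Let $A$ be a homology manifold of dimension $d\geq3$ with $H_{d-1}(A)=0$. Suppose that no non-zero $(d-2)$-cycle of $A$ consists of critical hinges. Then, for every homology manifold $B$, every isomorphism $f\colon FR(A)\to FR(B)$ is induced by a unique simplicial isomorphism.
\end{theorem}

\begin{proof}
Let $y$ be a vertex of $B$. The chain $\partial Z_y$ is a cycle, and by Lemma~\ref{lem:boundary} it consists of critical hinges. So $\partial Z_y=0$. Since $H_{d-1}(A)=0$, the wall $Z_y$ is a boundary, and by Lemma~\ref{lem:notboundary} it is empty.

All walls are empty, so no ridge is twisted. Apply Lemma~\ref{lem:untwisted}.
\end{proof}

\begin{example}\label{ex:bary}
Let $A$ be the order complex of the face poset of a regular cell decomposition of a sphere. A hinge that misses two non-consecutive ranks has degree four. So if a ridge $R$ misses rank $i$, then $L(R)$ contains only elements of ranks $i-1$ and $i+1$.

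A hinge lies in ridges of two types, so each graph $\Gamma(\rho)$ has at most two edges. Hence there are no critical hinges. Some spheres of this form are not shellable~\cite{Lickorish}, and those obtained from non-PL spheres are not PL.
\end{example}

In dimension three, a single triangle with three long edges already gives a cycle of critical hinges. There the same proof yields a sharper statement. Call a triangle \emph{deep} if all its edges are long.

\begin{proposition}\label{prop:deep}
Let $A$ be a triangulated closed connected $3$-manifold with $H_2(A)=0$. Suppose that the graph of $A$ has no cycle $e_1,\dots,e_k$ for which there are distinct deep triangles $R_1,\dots,R_k$ with $e_i\subset R_i$. Then the conclusion of Theorem~\ref{thm:sphere} holds.
\end{proposition}

\begin{proof}
It suffices to show that $\partial Z_y=0$ for every vertex $y$ of $B$.

Let $e=\{u,v\}\in\partial Z_y$. The walk in the proof of Lemma~\ref{lem:boundary} is a closed walk of odd length on $\{u,v,*\}$, so it uses all three possible edges. Since it visits $*$, the edge $e$ is long. Since it uses $uv$, there is a triangle $R_e\supset e$ across which $y$ jumps between $u$ and $v$. Then $u,v\in L(R_e)$, so $R_e$ is deep.

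The triangle $R_e$ determines $e$ as the pair of vertices between which $y$ jumps. So these triangles are distinct for distinct $e$. A non-zero $1$-cycle $\partial Z_y$ would thus contain a cycle excluded by the hypothesis.
\end{proof}

\section{Manifold Reconstruction}\label{sec:manifolds}

If $H_{d-1}(A)\ne0$, a wall can be a non-zero cycle. This is what happens for the torus and the projective plane. We replace the global homology argument by one inside a two-dimensional link.

\subsection{A planar obstruction}

\begin{lemma}\label{lem:planar}
Let $A$ be a homology manifold of dimension $d\geq3$, and let $B$ be a normal pseudomanifold. Assume that:
\begin{enumerate}
\item every twist is the identity or a transposition;
\item if the twist of some ridge is the transposition of an edge $e$, then the twist of every ridge containing $e$ maps $e$ to itself.
\end{enumerate}
Then no ridge is twisted.
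\end{lemma}

\begin{proof}
Suppose that the twist of a ridge $R$ is the transposition of $e$. By (2), the set $\{y,y'\}=\lambda_F(e)$ is the same for all facets $F\supset e$.

The images of these facets contain $\{y,y'\}$, and they are closed under crossing ridges that contain $\{y,y'\}$. The facets of $B$ containing $\{y,y'\}$ induce a connected subgraph. Therefore
\begin{equation}\label{eq:star}
\{y,y'\}\subset f(F)\quad\Longrightarrow\quad e\subset F\ \text{ and }\ \lambda_F(e)=\{y,y'\}.
\end{equation}

Let $\tau=R\setminus e$, and let $\Lambda$ be its link, which is a $2$-sphere. We identify the edges and triangles of $\Lambda$ with the ridges and facets containing $\tau$. Call an edge of $\Lambda$ \emph{flat} if its twist swaps its two endpoints. Call a vertex of $\Lambda$ \emph{special} if it lies on a flat edge. The edge $e$ is flat.

We claim that the twist of a non-flat edge fixes each of its special endpoints. Otherwise it swaps a special vertex $v$ with some $c\in\tau$. Let $\{v,v'\}$ be a flat edge. The ridge $\tau\cup\{v,v'\}$ contains $\{v,c\}$, and its twist maps this set to $\{v',c\}$. This contradicts (2).

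Let $Z$ be the set of flat edges having $y$ as one of their two labels. Go once around a special vertex $v$. By the claim, the truth of the statement ``$v$ has label $y$'' changes exactly when we cross an edge of $Z$. So every vertex of $\Lambda$ has even degree in $Z$. As $\Lambda$ is a sphere, $Z$ is a boundary, that is, an edge cut of the dual graph of $\Lambda$.

Let $C$ be the set of edges of $\Lambda$ that have a special endpoint with label $y'$. This does not depend on which of the two adjacent triangles supplies the labels: for non-flat edges this is the claim, and for flat edges both endpoints are special. A triangle has two edges in $C$ if one of its special vertices has label $y'$, and none otherwise. So $C$ is a union of disjoint cycles in the dual graph of $\Lambda$.

A cycle meets a cut in an even number of edges, so $|C\cap Z|$ is even. But $C\cap Z$ is the set of flat edges with labels $\{y,y'\}$. By~\eqref{eq:star}, this set is $\{e\}$, a contradiction.
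\end{proof}

\subsection{Three-dimensional manifolds}

The next statement places no restriction on the triangulation.

\begin{theorem}\label{thm:three}
Let $A$ be a triangulated closed connected $3$-manifold, and let $B$ be a normal pseudomanifold. An isomorphism $f\colon FR(A)\to FR(B)$ is induced by a simplicial isomorphism if and only if every triangle of $A$ has a preserved edge.
\end{theorem}

\begin{proof}
A simplicial isomorphism preserves all edges. Conversely, let $R$ be a twisted triangle and let $e$ be a preserved edge of $R$. By Lemma~\ref{lem:preserved}, the twist fixes the vertex of $R\setminus e$, so it is the transposition of $e$. By the same lemma, the twist of every triangle containing $e$ maps $e$ to itself. So the hypotheses of Lemma~\ref{lem:planar} hold, and we conclude by Lemma~\ref{lem:untwisted}.
\end{proof}

Together with Lemma~\ref{lem:short}, this gives the first part of Theorem~\ref{thm:B}.

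\begin{corollary}\label{cor:three}
Let $A$ and $B$ be triangulated closed connected $3$-manifolds. If $A$ has no deep triangle, then every isomorphism $FR(A)\to FR(B)$ is induced by a unique simplicial isomorphism.
\end{corollary}

The assumption that $A$ is a manifold cannot be dropped from Theorem~\ref{thm:three}.

\begin{example}
Take two non-isomorphic triangulations of the torus with the same facet-ridge graph $G$, as in \cite[Section 6.2]{CD}. Their suspensions are normal pseudomanifolds whose facet-ridge graph is the prism over $G$. Every triangle has an edge of degree four, which is preserved. The suspensions are not isomorphic, since the two tori are the links of their singular vertices.
\end{example}

\subsection{Balanced manifolds}

A $d$-dimensional complex is \emph{balanced} if its vertices are colored with $d+1$ colors so that every facet uses each color once. Every hinge then has even degree. The \emph{diagram} of a balanced complex is the graph on the colors in which $i$ and $j$ are adjacent if some long hinge misses both $i$ and $j$.

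\begin{theorem}\label{thm:balanced}
Let $A$ be a balanced homology manifold of dimension $d\geq3$ whose diagram has maximum degree at most two. Then, for every normal pseudomanifold $B$, every isomorphism $FR(A)\to FR(B)$ is induced by a unique simplicial isomorphism.
\end{theorem}

\begin{proof}
Say that a ridge has \emph{type} $i$ if it misses the color $i$. Hinges of degree four are preserved. So, by Lemma~\ref{lem:preserved}, a ridge of type $i$ can be twisted only if $i$ has two neighbors in the diagram. Its twist is then the transposition $t_i$ of the vertices with these two colors. This is condition (1) of Lemma~\ref{lem:planar}.

To check condition (2), let $e$ be the edge transposed by a twisted ridge of type $i$. A ridge containing $e$ has type $i$, or has a type $j\ne i$ not adjacent to $i$. Its twist fails to map $e$ to itself only if the ridge is twisted and $t_j$ shares exactly one color with $t_i$. If $t_j=t_i$ for some $j\neq i$, then the component of $i$ in the diagram is a $4$-cycle, and this failure cannot occur. So assume that $t_j\neq t_i$ for all $j\ne i$.

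Call a facet $F\supset e$ \emph{marked} if its ridge of type $i$ is twisted. Let $F$ be marked, and let $j\ne i$ be a color not adjacent to $i$. The hinge $\rho\subset F$ missing $i$ and $j$ has degree four, so it is preserved. Hence the twists of the four ridges around $\rho$ restrict to permutations of $\rho$, and their product in cyclic order is the identity:
\[
t_i\,t_j^{\alpha}\,t_i^{\beta}\,t_j^{\gamma}=\mathrm{id},\qquad \alpha,\beta,\gamma\in\{0,1\}.
\]
Here $\alpha=\gamma=0$ if $t_j$ is not defined.

Since $t_i$ is neither the identity nor $t_j$, we have $\beta=1$. So the neighbor of $F$ across its ridge of type $j$ is marked. Comparing signs gives $\alpha=\gamma$. If $t_i$ and $t_j$ share exactly one color, then $(t_it_j)^2\neq\mathrm{id}$. In that case $\alpha=\gamma=0$, and the ridge of type $j$ in $F$ is not twisted.

The neighbor of a marked facet across its ridge of type $i$ is marked as well. By connectivity, every facet containing $e$ is marked. The previous paragraph now gives condition (2). Apply Lemmas~\ref{lem:planar} and~\ref{lem:untwisted}.
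\end{proof}

The diagram of a barycentric subdivision is contained in a path. So Theorem~\ref{thm:balanced} applies to the barycentric subdivision of every triangulated closed connected manifold of dimension at least three.

\section{Spherical Subword Complexes of Infinite Type}\label{sec:subword}

Let $(W,S)$ be any Coxeter system, let $Q$ be a word in $S$, and let $\pi\in W$. The facets of the subword complex $\SC{Q}{\pi}$ are the complements of the subwords of $Q$ that are reduced expressions of $\pi$.

We use two results of Knutson and Miller~\cite[Theorems 2.5 and 3.7, Lemma 3.4]{KM}. Every subword complex is vertex decomposable. If $\SC{Q}{\pi}$ is a sphere, then the product of every subword of $Q$ is at most $\pi$ in Bruhat order.

A complex is \emph{strongly vertex decomposable} if, for every face $I$, the complex generated by the facets containing $I$ and the complex generated by the remaining facets are both vertex decomposable. Ceballos and Doolittle proved this property for spherical subword complexes of finite type, by rotating the word. They conjectured it in infinite type, where rotation is not available.

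\begin{theorem}\label{thm:subword}
In a spherical subword complex of any Coxeter group, the deletion of every vertex is vertex decomposable. Hence all spherical subword complexes are strongly vertex decomposable.
\end{theorem}

We run the decomposition of Knutson and Miller starting from the middle of the word. Let $\SC{Q}{\pi}$ be a sphere, and let $Q_1xQ_2$ be a subword of $Q$, cut into three consecutive words. Let $D(Q_1,x,Q_2)$ be the complex on the positions of $Q_1$ and $Q_2$ whose facets are the complements of the pairs of subwords $P_1$ of $Q_1$ and $P_2$ of $Q_2$ such that $P_1xP_2$ is a reduced expression of $\pi$. It is pure. We call it \emph{void} if there is no such pair.

\begin{lemma}\label{lem:middle}
The complex $D=D(Q_1,x,Q_2)$ is void or vertex decomposable.
\end{lemma}

\begin{proof}
We use induction on the length of $Q_2$. If $Q_2$ is empty and $D$ is not void, then $D=\SC{Q_1}{\pi x^{-1}}$.

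Otherwise write $Q_2=tQ_2'$, and put $D'=D(Q_1,x,Q_2')$ and $D''=D(Q_1,xt,Q_2')$. The facets of $D$ containing the position of $t$ are the cones over the facets of $D'$. The other facets of $D$ are those of $D''$. If $D'$ or $D''$ is void, we are done by induction. So assume that neither is. Then the word $xt$ is reduced, and $D'$ is the link of $t$. It remains to show that $D''$ is the deletion of $t$, that is, that every facet of $D'$ lies in a facet of $D''$.

Let $P_1xP_2$ be a reduced expression of $\pi$, with $P_2$ a subword of $Q_2'$. The product of $P_1xtP_2$ is $r\pi$ for a reflection $r$. This word is a subword of $Q$, so $r\pi<\pi$ in Bruhat order. By the strong exchange property~\cite[Theorem 1.4.3]{BB}, the element $r\pi$ is obtained from $P_1xP_2$ by deleting one letter.

This letter is not in $x$, because $xt$ is reduced. Suppose it is in $P_1$, and let $\widehat P_1$ be the shortened word. Then $\widehat P_1x=P_1xt$ in $W$, and so $\widehat P_1xtP_2=\pi$. If it is in $P_2$, then $\widehat P_2=tP_2$ in $W$, and so $P_1xt\widehat P_2=\pi$. In both cases we obtain an expression of $\pi$ of minimal length. Its complement is a facet of $D''$ containing the given facet of $D'$.
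\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subword}]
In a sphere, the deletion of a vertex is generated by the facets that do not contain it. If $Q=Q_1q_iQ_2$, the deletion of $i$ is therefore $D(Q_1,q_i,Q_2)$, and Lemma~\ref{lem:middle} applies. By \cite[Theorem 4.5 and Proposition 4.15]{CD}, the first statement of the theorem implies the second.
\end{proof}

\section{Further Directions}\label{sec:further}

Suppose that $f$ is a counterexample to Conjecture~\ref{conj:kalai}. The proof of Theorem~\ref{thm:sphere} shows that every non-empty wall has a non-zero boundary made of critical hinges. In dimension three, a wall then has edges lying in an odd number of its triangles, like the dunce hat. Complexes without free faces are also behind the counterexamples to Perles' conjecture~\cite{HZ}, so it seems unlikely that the problem can be settled by examining one wall at a time.

\begin{question}
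Can an isomorphism between the facet-ridge graphs of two closed $3$-manifolds fail to preserve all three edges of some triangle?
\end{question}

By Theorem~\ref{thm:three}, a negative answer would show that every closed $3$-manifold is reconstructible, and would prove Conjecture~\ref{conj:kalai} in dimension three.

In higher dimensions, Theorem~\ref{thm:sphere} needs a homological hypothesis that Theorem~\ref{thm:balanced} does not.

\begin{question}
Is every triangulated closed manifold of dimension at least four with no critical hinges determined by its facet-ridge graph?
\end{question}

Finally, our proofs establish uniqueness but give no efficient procedure.

\begin{question}
Can the complexes in Theorems~\ref{thm:A} and~\ref{thm:B} be reconstructed from their facet-ridge graphs in polynomial time?
\end{question}

\end{document}
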